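\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\BR}{Bollob\'as--Riordan }

\begin{document}

\title[The HOMFLY and Bollob\'as--Riordan polynomials]
{The HOMFLY and Bollob\'as--Riordan polynomials without a skein module basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph $G$ in an oriented surface $\Sigma$ determines a link $\calL(G)$ in $\Sigma\times I$. Moffatt showed that the HOMFLY polynomial of this link is an evaluation of the \BR polynomial of $G$. His argument rests on a basis theorem for the skein module of $\Sigma\times I$, which in turn rests on a Kontsevich integral. We give a short proof that uses neither. It needs only general position and textbook facts about surfaces, applies to surfaces with or without boundary, and includes the multivariate and weighted forms of the theorem.
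\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Jaeger \cite{Ja} expressed the Tutte polynomial of a plane graph as the HOMFLY polynomial of a link with one clasp for each edge, and Traldi \cite{Tr} allowed four kinds of clasp. Moffatt \cite[Theorems 3.3, 4.1 and 4.3]{Mo} carried both results over to graphs in an orientable surface $\Sigma$. The link then lies in $\Sigma\times I$, where $I=[0,1]$, and the graph polynomial is that of Bollob\'as and Riordan \cite{BR}. For related work see \cite{CP,EMS,Mo2}.

The proof has a short half and a long half. The short half is Jaeger's expansion of the link into links without crossings. The long half is the fact that the skein relation is consistent with the values assigned to these crossingless links. For this, both \cite{Mo} and the later account \cite{Mo2} quote Lieberum's basis theorem \cite{Li}, a version of a theorem of Przytycki \cite{Pr}. Lieberum works on surfaces with boundary. He uses descending links, carefully chosen representatives of conjugacy classes, and the extension of the Kontsevich integral due to Andersen, Mattes and Reshetikhin \cite{AMR}.

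In this note we keep Jaeger's expansion and replace the long half by a direct argument. In suitable variables the skein relation says how each coefficient of a power series jumps at a crossing change, in terms of the previous coefficient. So one only has to check that the jumps along a closed homotopy add up to zero. In $\Sigma\times I$ this is easy, because the components of a link can be placed at different heights and moved separately.

Summing jumps along homotopies is an idea of Vassiliev \cite{Va} and Lin \cite{Lin}. The closest earlier work is that of Kalfagianni and Lin \cite{KL}, who built HOMFLY power series in this way for certain rational homology spheres, and of Kaiser \cite[Theorem 1.3]{Ka}, who did so for aspherical atoroidal manifolds by means of $2$-groupoids. The two local conditions in Lemma~\ref{lem:int}, and the use of centralizers and torsion-free coefficients, come from \cite{Lin,KL}. A coefficient ring like ours appears in \cite{Ka}. Our contribution is to observe that in a thickened surface the global step of this method reduces to three evident isotopies, and that the resulting power series is all that Moffatt's theorem needs. We do not reprove the basis theorem, or show that the series is a Laurent polynomial on links other than those in the theorem. The formulae are proved for every invariant with the skein relation and the crossingless values used in \cite{Mo}, so they lose no generality.

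Section~\ref{sec:2} fixes notation. In Section~\ref{sec:3} we construct the invariant and prove the main formula. Section~\ref{sec:4} treats the multivariate form and Traldi's clasps.

\section{Embedded graphs and their links}\label{sec:2}

\subsection{Ribbon graphs}
Let $\Sigma$ be an oriented surface, possibly with boundary, and let $G$ be a graph in its interior. A \emph{state} of $G$ is a spanning subgraph $H$. A regular neighbourhood of $H$ is a ribbon graph, made of a disc for each vertex and a ribbon for each edge. We write $\partial H$ for its oriented boundary and $p(H)$ for the number of components of $\partial H$. Let $v(H)$, $e(H)$ and $k(H)$ count the vertices, edges and components of $H$, and let $n(H)=e(H)-v(H)+k(H)$. The \emph{\BR polynomial} is the sum over states
\[
R(G;\alpha,\beta,\gamma)=\sum_H \alpha^{k(H)-k(G)}\beta^{n(H)}\gamma^{k(H)-p(H)+n(H)}.
\]

\subsection{Links in a thickened surface}
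Links are smooth, oriented and non-empty, and lie in the interior $M$ of $\Sigma\times I$. We write $k(L)$ for the number of components of $L$, and $L\sqcup\calO$ for $L$ together with an unknot in a disjoint ball. The link $\calL(G)$ is obtained from $\partial G$ by giving each ribbon one full twist, in the sense that makes both new crossings positive.

A link is \emph{crossingless} if it is isotopic to a link in $\Sigma\times\{1/2\}$. Each $\partial H$ is such a link.

\begin{lemma}\label{lem:flat}
Homotopic crossingless links are isotopic.
\end{lemma}

\begin{proof}
The components of a link in $\Sigma\times\{1/2\}$ can be moved vertically and independently. Give each pair of corresponding components of the two links its own level. A null-homotopic simple closed curve in $\Sigma$ bounds a disc, and homotopic essential simple closed curves are isotopic \cite[Theorems 1.7 and 2.1]{Ep}. In either case the two components are isotopic in a thin slab about their level.
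\end{proof}

A \emph{singular link} $L_\times$ is an immersed link with one double point, at which the two tangents are independent. We consider it up to deformation through such immersions. Replacing the double point by a positive crossing, a negative crossing or the oriented smoothing gives links $L_+$, $L_-$ and $L_0$. When there are two double points we use two subscripts. We call $L_\times$ a \emph{kink} if, in some ball, it is the planar curl of the first Reidemeister move. For a kink, $L_0=L_-\sqcup\calO$.

\section{The HOMFLY invariant in $\Sigma\times I$}\label{sec:3}

\subsection{The invariant}
Take a variable $t_w$ for each non-trivial free homotopy class $w$ of loops in $\Sigma$. Let $t_L$ be the product of these variables over the homotopically non-trivial components of $L$. Put
\[
\Lambda=\Z[x^{\pm1},y^{\pm1}][\{t_w\}],\qquad \delta=\frac{x-x^{-1}}{y}.
\]

\begin{definition}
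A \emph{HOMFLY invariant} is an isotopy invariant $P$ of links, with values in a commutative ring containing $\Lambda$, such that
\begin{gather}
xP(L_+)-x^{-1}P(L_-)=yP(L_0),\label{eq:skein}\\
P(L)=\delta^{k(L)-1}t_L\quad\text{for crossingless }L.\label{eq:flat}
\end{gather}
When $P(L)\in\Lambda$, we write $P(L;x,y)$ for its value with every $t_w=1$.
\end{definition}

We construct such an invariant one coefficient at a time, using the following lemma.

\begin{lemma}\label{lem:int}
Let $\Sigma$ be connected and not a sphere. Let $j$ be an invariant of singular links, with values in a rational vector space, which vanishes on kinks and satisfies
\begin{equation}\label{eq:square}
j(L_{\times+})-j(L_{\times-})=j(L_{+\times})-j(L_{-\times}).
\end{equation}
Then there is a link invariant $c$ with $c(L_+)-c(L_-)=j(L_\times)$. Its value on one link in each homotopy class may be prescribed.
\end{lemma}

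\begin{proof}
A generic homotopy $\varphi$ between links is a finite sequence of isotopies and crossing changes. Let $J(\varphi)$ be the sum of $\pm j(L_\times)$ over its crossing changes, with the plus sign for a change from $L_-$ to $L_+$. We define $c(L)$ by adding $J(\varphi)$ to the prescribed value, where $\varphi$ leads from the chosen link to $L$. It is enough to show that $J(\varphi)=0$ whenever $\varphi$ ends at the link where it began.

\smallskip
\emph{Step 1: $J$ vanishes on the boundary of a disc of maps $f_u$, $u\in D^2$.}
A double point imposes three equations on two points of the link, so it has codimension $1$. A zero of the derivative imposes three equations on one point, so it has codimension $2$, as does a pair of double points. Everything else has codimension at least $3$: a triple point, parallel tangents at a double point, a zero of $f_u'$ where $f_u''$ and $f_u'''$ are dependent, or any further combination. By multijet transversality we may therefore perturb the disc, keeping its boundary fixed, so that the $u$ for which $f_u$ is not an embedding form a finite graph. (The piecewise linear version is \cite[Proposition 2.1.1]{KL}.) Each edge of the graph carries one singular link, and the interior vertices are of two kinds.
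\begin{itemize}
\item At a map with two double points, four edges meet and separate the four links $L_{\pm\pm}$. On a small circle about this vertex, $J=0$ by \eqref{eq:square}.
\item At a zero of the derivative, the family is the standard unfolding $s\mapsto(s^2,\,s^3-u_1s,\,u_2s)$ of a cusp. The single edge $u_2=0$, $u_1>0$ ends here and carries a kink, so again $J=0$ on a small circle.
\end{itemize}
Since $j$ is constant along edges, the value of $J$ on $\partial D^2$ is the sum of its values on the small circles, which is zero. Hence $J(\varphi)$ is unchanged when $\varphi$ is deformed with its ends fixed.

\smallskip
\emph{Step 2: $J$ vanishes on every closed homotopy $\varphi$.}
Conjugating $\varphi$ by another homotopy does not change $J(\varphi)$. So we may assume that $\varphi$ starts at a link whose components $K_1,\dots,K_m$ lie in disjoint horizontal slabs $M_1,\dots,M_m$, the null-homotopic components being small round circles. Since $J(\varphi^N)=NJ(\varphi)$, we may pass to an iterate which returns each component to itself. After sliding the components along themselves, $\varphi$ becomes a loop in $\operatorname{Map}(S^1,M)^m$. The fundamental group of this space is the product of those of its factors, and each inclusion $M_i\subset M$ is a homotopy equivalence. By Step~1 we may thus assume that $\varphi$ moves a single component $K=K_i$ inside $M_i$.

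Let $w\in\pi_1(\Sigma)$ be the class of $K$, and let $g$ be the class of the loop traced by the base point of $K$. These elements commute, since $\varphi$ is a map of a torus. As $\pi_2(\Sigma)=0$, the element $g$ determines $\varphi$ up to deformation. It now suffices to find a closed \emph{isotopy} of $K$ in $M_i$ which traces $g^N$ for some $N\geq1$, for then $NJ(\varphi)=0$.
\begin{itemize}
\item If $w=1$, carry the small circle $K$ around $g$.
\item If $\Sigma$ is a torus, translate $K$ around $g$.
\item Otherwise $w\neq1$, and $\pi_1(\Sigma)$ is free or is the group of a closed hyperbolic surface. The centralizer of $w$ is then cyclic, so $g^N=w^r$ for some $N\geq1$ and $r\in\Z$. Slide $K$ along itself $r$ times.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{th:exist}
For every oriented surface $\Sigma$ there is a HOMFLY invariant of links in $\Sigma\times I$.
\end{theorem}

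\begin{proof}
We may assume that $\Sigma$ is connected, by making $\delta P$ multiplicative over the components of $M$ that a link meets. The case of the sphere follows from that of the plane, since $S^2\times I$ embeds in $\mathbb{R}^2\times I$ with crossingless links going to unlinks. So we may use Lemma~\ref{lem:int}.

Put $h=y/x$ and $A=\Q[\delta,\{t_w\}]$. The elements $h$ and $\delta$ are algebraically independent, and $x^{-2}=1-h\delta$. The expansions $x=(1-h\delta)^{-1/2}$ and $y=hx$ therefore embed $\Lambda$ in the ring of Laurent series $A((h))$. Relation \eqref{eq:skein} becomes
\[
P(L_+)-P(L_-)=h\bigl(P(L_0)-\delta P(L_-)\bigr).
\]

Choose a \emph{base link} in each homotopy class, crossingless if possible, so that $L\sqcup\calO$ is a base link whenever $L$ is. To do this, choose first in the classes without null-homotopic components, include the unknot, and then add split unknots.

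Set $c_{-1}=0$ and $c_0(L)=\delta^{k(L)-1}t_L$. For $n\geq1$ we construct $A$-valued invariants $c_n$ which vanish on base links and satisfy
\begin{align}
c_n(L_+)-c_n(L_-)&=c_{n-1}(L_0)-\delta c_{n-1}(L_-),\label{eq:rec}\\
c_n(L\sqcup\calO)&=\delta c_n(L).\label{eq:circle}
\end{align}
Both equations hold for $n=0$. Assume them for $n-1$, and let $j(L_\times)$ be the right side of \eqref{eq:rec}. By \eqref{eq:circle} for $n-1$, it vanishes on kinks. By \eqref{eq:rec} for $n-1$, both sides of \eqref{eq:square} equal
\[
c_{n-2}(L_{00})-\delta c_{n-2}(L_{0-})-\delta c_{n-2}(L_{-0})+\delta^2c_{n-2}(L_{--}).
\]
Lemma~\ref{lem:int} now gives $c_n$ satisfying \eqref{eq:rec} and vanishing on base links. The difference $c_n(L\sqcup\calO)-\delta c_n(L)$ is unchanged by crossing changes in $L$, by \eqref{eq:rec} for $n$ and \eqref{eq:circle} for $n-1$. It vanishes on base links, so it is zero. This completes the induction.

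The series $P=\sum_{n\geq0}c_nh^n$ satisfies \eqref{eq:skein} by \eqref{eq:rec}. By Lemma~\ref{lem:flat} every crossingless link is isotopic to a base link, where $P=c_0$. This gives \eqref{eq:flat}.
\end{proof}

\begin{remark}
In \cite[Theorem 3.2]{Mo} the value \eqref{eq:flat} is prescribed on all products of descending knots, stacked in any order. In positive genus this asks too much. If two simple closed curves cross once, their two stackings are an $L_+$ and an $L_-$ for which $L_0$ is a crossingless knot. With every $t_w=1$, relation \eqref{eq:skein} would then force $\delta^2=1$. So an order of stacking has to be chosen. The proofs of \cite[Theorems 3.3, 4.1 and 4.3]{Mo} use the prescribed values only on crossingless links, and are not affected by the choice.
\end{remark}

\subsection{Comparison with the \BR polynomial}
We can now prove the main theorem.

\begin{theorem}[{Moffatt \cite[Theorem 3.3]{Mo}}]\label{th:main}
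For every graph $G$ in an oriented surface $\Sigma$ and every HOMFLY invariant $P$, the value $P(\calL(G))$ lies in $\Lambda$, and
\begin{multline*}
P(\calL(G);x,y)=\Bigl(\frac1{xy}\Bigr)^{v(G)-1}\Bigl(\frac yx\Bigr)^{e(G)}(x^2-1)^{k(G)-1}\\
\times R\Bigl(G;\,x^2-1,\,\frac{x-x^{-1}}{xy^2},\,\frac{y}{x-x^{-1}}\Bigr).
\end{multline*}
\end{theorem}

\begin{proof}
Switching one crossing of a twisted ribbon untwists it, and smoothing that crossing cuts it. Applying $P(L_+)=x^{-2}P(L_-)+(y/x)P(L_0)$ once at each edge, and then \eqref{eq:flat}, we obtain
\begin{equation}\label{eq:sum}
P(\calL(G))=\Bigl(\frac yx\Bigr)^{e(G)}\sum_H (xy)^{-e(H)}\,\delta^{p(H)-1}\,t_{\partial H}.
\end{equation}
The three arguments of $R$ are $xy\delta$, $\delta/(xy)$ and $1/\delta$. So the term of $H$ in $(x^2-1)^{k(G)-1}R$ is
\[
(xy)^{k(H)-1-n(H)}\delta^{p(H)-1}=(xy)^{v(G)-1}\,(xy)^{-e(H)}\delta^{p(H)-1}.
\]
Thus the stated formula is \eqref{eq:sum} with every $t_w=1$.
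\end{proof}

\section{The multivariate formula}\label{sec:4}

Equation \eqref{eq:sum} already keeps track of the variables $t_w$. To put it in the notation of \cite{Mo}, give each edge $e$ a variable $b_e$ and let
\[
B\bigl(G;a,(b_e),c\bigr)=\sum_H a^{k(H)}c^{p(H)}\prod_{e\in H}b_e .
\]
Let $f$ be the linear map over $\Q(x,y)$ which sends $\prod_{e\in H}b_e$ to $t_{\partial H}$ for each state $H$, and sends all other monomials to zero. Then \eqref{eq:sum} reads
\[
P(\calL(G))=f\Bigl(\delta^{-1}(y/x)^{e(G)}\,B\bigl(G;1,(b_e/(xy)),\delta\bigr)\Bigr),
\]
which is \cite[Theorem 4.1]{Mo}.

\subsection{Traldi's clasps}
Now give each edge a type $i(e)\in\{1,2,3,4\}$, and form $\calL(G)$ from $\partial G$ as follows. For types $1$ and $2$, give the ribbon a full twist. For types $3$ and $4$, cut the ribbon and hook its two ends together in a clasp. The two crossings are positive for types $1$ and $3$, and negative for types $2$ and $4$. Define weights by the table
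\[
\begin{array}{c|cccc}
i&1&2&3&4\\ \hline
d_i& y/x&-xy&x^{-2}&x^2\\
w_i& 1/(xy)&-x/y&xy&-y/x
\end{array}
\]

\begin{theorem}[{Moffatt \cite[Theorem 4.3]{Mo}}]
For every HOMFLY invariant $P$,
\[
P(\calL(G))=f\Bigl(\delta^{-1}\Bigl(\prod_e d_{i(e)}\Bigr)B\bigl(G;1,(b_ew_{i(e)}),\delta\bigr)\Bigr).
\]
\end{theorem}

\begin{proof}
At one crossing of each edge apply $P(L_+)=x^{-2}P(L_-)+(y/x)P(L_0)$ or $P(L_-)=x^2P(L_+)-xyP(L_0)$. For types $1$ and $2$, switching gives the untwisted ribbon and smoothing gives the cut ribbon. For types $3$ and $4$ the roles are exchanged. In every case the cut ribbon has coefficient $d_i$ and the untwisted ribbon has coefficient $d_iw_i$. Hence
\[
P(\calL(G))=\Bigl(\prod_e d_{i(e)}\Bigr)\sum_H P(\partial H)\prod_{e\in H}w_{i(e)},
\]
and $P(\partial H)=\delta^{p(H)-1}t_{\partial H}$ by \eqref{eq:flat}.
\end{proof}

\end{document}
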